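# Forces Between Kinks Enclosing Radiation in $\phi^8$ Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive from the full field equation the motion of two well-separated $\phi^8$ kinks with radiation trapped between them. For a symmetric pair at half-separation $A$, the force is $\kappa/A^4+E_0A_0/A^2$. The first term is the known long-range force. In the second, $2E_0$ is the energy of the radiation at the initial half-separation $A_0$. We prove this law as $A_0\to\infty$, for radiation with energy of order $A_0^{-3}$ and an arbitrary spectrum below the mass gap. It holds while the separation changes by a finite factor, and for all time if the pair escapes. In particular, a kink and antikink released from rest repel, and separate forever, once the radiation energy exceeds $2.954\ldots/A_0^3$.

## 1 Introduction

A kink is a localised transition between two vacua of a scalar field in one space dimension. Distant kinks behave much like particles, and a basic problem is to extract the force between them from the field equation [1]. We study this problem for

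$$\mathcal L=\tfrac12\partial_\mu\phi\,\partial^\mu\phi-\tfrac12(1-\phi^2)^2\phi^4 .$$

The vacuum $\phi=0$ is massless and the vacua $\phi=\pm1$ have mass 2. Kinks approach the massless vacuum with a $1/x$ tail.

González and Estrada-Sarlabous [2] found that overlapping tails give a force $\kappa/A^4$, and Manton [3] calculated $\kappa$ with an accelerating-kink ansatz. D'Ornellas [4] recovered the same constants from a perturbed potential and checked them numerically. Higher-order potentials are treated in [5, 6]. These calculations all assume that there is no radiation. Rigorous laws of motion have been obtained for kinks with exponential tails [7, 8], and for degenerate potentials under gradient flow [9].

Radiation matters here because waves of frequency below 2 cannot leave the region between the kinks. The kink-antikink repulsion seen in [10] was traced in [11] to radiation in the initial data. Trapped modes are familiar from $\phi^6$ theory [12], and radiation pressure on a single kink is computed in [13]. The closest work to ours is that of Campos, Mohammadi and Romańczukiewicz [14]. They found numerically that the pressure of the lowest trapped mode can balance the attraction, and asked for an analytical account of the balance. The interaction with radiation is also posed as an open question in [4].

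We prove the force law

$$M\ddot A=\frac{\kappa}{A^4}+\frac{E_0A_0}{A^2}\tag{1.1}$$

in the regime where its two terms are comparable. The second term is what Rayleigh's adiabatic argument [15] predicts for linear waves between ideal mirrors. The new result is that it holds, alongside the first, for the nonlinear field. The difficulty is that the radiation is reflected about $A_0^{3/2}$ times, and a single reflection can distort a pulse nonlinearly by a relative amount of order $A_0^{-3/2}$. We show that the frequency dependence of the reflection phase spreads pulses quickly enough to stop these distortions from accumulating.

Section 2 states the theorem. Section 3 treats the energy of a pair, §4 follows the radiation, and §5 derives the force.

## 2 Setting the Scene

The field equation is

$$\phi_{tt}-\phi_{xx}+V'(\phi)=0,\qquad V=\tfrac12W'^2,\qquad W=\tfrac13\phi^3-\tfrac15\phi^5 .\tag{2.1}$$

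The kink $H$ solves $H'=W'(H)$ and has mass $M=W(1)=2/15$. It is given by

$$\xi-\xi_0=\operatorname{artanh}H(\xi)-1/H(\xi),\tag{2.2}$$

where we fix $\xi_0$ by $\int_{-\infty}^0W(H)=\int_0^\infty(M-W(H))$. On the left $H\sim1/|\xi|$, and on the right $H'\asymp e^{-2\xi}$.

A kink-antikink pair is an even field and a kink-mirror kink pair is an odd field. We therefore work on $x\ge0$, with $(\phi-1,\phi_t)\in H^1\times L^2$, and $\|\cdot\|$ is the norm of $L^2(0,\infty)$. Such solutions exist for all time. Identities are computed for smooth solutions and extend by density.

Put $u=\phi_t$, $w=\phi_x-W'(\phi)$ and $m=W''(\phi)$. Then

$$u_t=w_x+mw,\qquad w_t=u_x-mu .\tag{2.3}$$

The conserved energy is $E=\frac12\|u\|^2+P(\phi)$, where the Bogomolny rearrangement gives

$$P(\phi)=\int_0^\infty\big(\tfrac12\phi_x^2+V\big)=M+\tfrac12\|w\|^2-W(\phi(0)).\tag{2.4}$$

We define the position of the kink by

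$$A=\frac1M\int_0^\infty\big(M-W(\phi)\big)\,dx .\tag{2.5}$$

Lemma 1 shows that this agrees with the usual definitions up to $O(1)$. The force coefficients of [3, 4] are

$$\kappa=-\tfrac18K^4=-1.47713\ldots\ \text{(even)},\qquad \kappa=\tfrac12K^4=5.90852\ldots\ \text{(odd)},$$

where

$$K=\int_0^\infty\frac{d\lambda}{\sqrt{\lambda^4+1}}=\sqrt2\int_1^\infty\frac{d\lambda}{\sqrt{\lambda^4-1}}=\frac{\Gamma(1/4)^2}{4\sqrt\pi}.$$

We let $A_0\to\infty$ and set

$$\varepsilon=A_0^{-3/2},\qquad T=A_0/\varepsilon,\qquad \tau=t/T .$$

The initial pair is described by a profile $\Phi$. Until it reaches $\frac12$, $\Phi$ is the increasing solution of $\Phi''=V'(\Phi)$ with the required parity and with $\frac12\Phi'^2-V(\Phi)=\kappa/A_0^4$. After that it solves $\Phi'=W'(\Phi)$.

The radiation is a pair $(f_0,f_1)$ of the same parity. It may depend on $A_0$, and is supported in $|x|\le\nu A_0$ for a fixed $\nu<1$. Its energy spectrum is the measure

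$$\frac1{4\pi}\big(k^2|\hat f_0|^2+|\hat f_1|^2\big)\,dk\quad\text{on }k\ge0,$$

whose mass is $\frac12(\|f_0'\|^2+\|f_1\|^2)$. We assume that it converges, against bounded continuous functions, to a measure $\mu_{\rm in}$ of mass $e\ge0$ concentrated on $(0,k_*]$, where $k_*<2$. Both short pulses and long wave trains are allowed. The initial data are

$$(\phi,\phi_t)|_{t=0}=\big(\Phi+\varepsilon f_0,\ -\varepsilon v_0W'(\Phi)+\varepsilon f_1\big)+o(\varepsilon),\tag{2.6}$$

with $v_0\in\mathbb R$ fixed and an arbitrary $o(\varepsilon)$ remainder in $H^1\times L^2$ of the same parity.

**Theorem.** *Let $a(\tau)$ solve*

$$M\ddot a=\frac\kappa{a^4}+\frac e{a^2},\qquad a(0)=1,\quad\dot a(0)=v_0,\tag{2.7}$$

*and let $\mathcal E=\frac12Mv_0^2+\frac\kappa3+e$ be its energy.*

*(i) If $a>k_*/2$ on $[0,\tau_1]$, then $A/A_0-a(\tau)\to0$ and $\dot A/\varepsilon-\dot a(\tau)\to0$ uniformly for $0\le\tau\le\tau_1$.*

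*(ii) If $a>k_*/2$ for all $\tau\ge0$, $a\to\infty$ and $\mathcal E>0$, then $A/(A_0a)\to1$ and $\dot A/\varepsilon-\dot a\to0$ uniformly for all $t\ge0$.*

Equation (2.7) is (1.1) with $E_0=e\varepsilon^2$. The condition $a>k_*/2$ says that the Doppler-shifted frequencies stay below the mass gap. Throughout, implicit constants are independent of $A_0$.

## 3 Energy of a Well-Separated Pair

Write $\xi=x-A$, $\ell=1+\max(-\xi,0)$ and $\eta=\phi-H(\xi)$.

**Lemma 1.** *Suppose that $P(\phi)\le M+C\varepsilon^2$ and $A\ge A_0/C$. Let $x_*$ be the first point where $|\phi|=\frac12$. Then*

$$P(\phi)\ge M+\frac{\kappa+o(1)}{3A^3}+\frac12\int_{x_*}^\infty w^2,\qquad\|w\|\lesssim\varepsilon,\qquad|\phi|\lesssim A_0^{-1}\text{ on }[0,A/2].\tag{3.1}$$

*If also $A\le CA_0$, then $x_*=A+O(1)$ and*

$$|\eta|\lesssim\varepsilon\ell^{1/2},\qquad\|\eta\|_{L^2(x>A)}\lesssim\varepsilon,\qquad|\phi|\lesssim1/\ell .\tag{3.2}$$

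The proof occupies §§3.1–3.3, after one observation common to both parities.

The total variation of $W(\phi)$ is at most $P$, so $\phi$ is bounded. If $\phi$ stayed away from zero we would have $M-W\lesssim V$, and $A$ would be bounded. Hence $\min|\phi|=o(1)$. The passage from that minimum to $\phi=1$ uses all but $o(1)$ of the available variation. It follows that $\phi(x_*)=\frac12$ and that $\frac14\le\phi\le\frac54$ beyond $x_*$.

Beyond $x_*$ we have $M-W\lesssim V$, while $\int_0^{x_*}|\phi|^3\lesssim x_*^{1/4}$ by Hölder's inequality. Thus $x_*=A(1+o(1))$. The energy beyond $x_*$ equals $M-W(\frac12)+\frac12\int_{x_*}^\infty w^2$, so it remains to estimate

$$Q=\int_0^{x_*}\big(\tfrac12\phi_x^2+V\big)-W(\tfrac12).$$

### 3.1 Kinks and Antikinks

Let $h=\min_{[0,x_*]}|\phi|$, which is $o(1)$. On this interval

$$\tfrac12\phi_x^2+V\ge|\phi_x|\sqrt{2V(\phi)-2V(h)}+V(h).$$

Integrate, rescale $\phi=h\lambda$, and use $\frac13+\int_1^\infty(\lambda^2-\sqrt{\lambda^4-1})\,d\lambda=\sqrt2K/3$, which follows by parts. This gives

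$$Q\ge V(h)x_*-\big(\sqrt2K/3+o(1)\big)h^3 .$$

The minimum over $h$ is $(\kappa+o(1))/(3x_*^3)$, attained near $h=K/(\sqrt2x_*)$.

Since $Q\lesssim\varepsilon^2$, we also obtain $h\lesssim1/A_0$. The bound on the variation of $W(\phi)$ then gives $|W(\phi(0))|\lesssim\varepsilon^2$, and (2.4) gives $\|w\|\lesssim\varepsilon$.

### 3.2 Kinks and Mirror Kinks

Now $\phi(0)=0$, so $\|w\|\lesssim\varepsilon$ by (2.4). For any $h>0$,

$$\tfrac12\phi_x^2+V\ge|\phi_x|\sqrt{2V+h^4}-\tfrac12h^4 .$$

Since $\int_0^\infty(\sqrt{\lambda^4+1}-\lambda^2)\,d\lambda=2K/3$, the choice $h=K/x_*$ gives

$$Q\ge(2K/3+o(1))h^3-\tfrac12h^4x_*=\frac{\kappa+o(1)}{3x_*^3}.$$

### 3.3 Shape of the Field

The inequality $P\ge M-W(\phi(x))$ gives $\phi\ge-C'/A_0$ everywhere. Let $H_0=H(\cdot-x_0)$ be the kink with $H_0(x_*)=\frac12$. The difference $\eta_0=\phi-H_0$ vanishes at $x_*$ and obeys

$$\eta_0'=(\phi+H_0)(1-\phi^2-H_0^2)\,\eta_0+w .$$

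To the left of $x_*$ the coefficient is at least $-C'/A_0$. Hence $|\eta_0|\lesssim\varepsilon(x_*-x)^{1/2}$ for $0\le x_*-x\lesssim A_0$. To the right the coefficient is bounded, and beyond a fixed distance it is below a negative constant. Hence $\|\eta_0\|_{H^1(x>x_*)}\lesssim\varepsilon$.

Since $\partial_xW(\phi)=W'(W'+w)\ge-w^2/4$, the function $W(\phi)$ is increasing up to $O(\varepsilon^2)$. This carries the bound $\phi\lesssim1/A_0$ from $x=x_*-A_0/(4C)$ to all smaller $x$, and completes (3.1).

If $A\le CA_0$, inserting these bounds in (2.5) gives $A=x_0+O(\varepsilon)$. This proves (3.2). ∎

### 3.4 Initial Energy and Basic Estimates

For $\Phi$, the pointwise inequalities of §§3.1–3.2 are equalities for a suitable $h$, and

$$x_*=\int_{\Phi(0)}^{1/2}(2V+2\kappa A_0^{-4})^{-1/2}d\phi=A_0(1+o(1)).$$

So $P(\Phi)=M+(\kappa/3+o(1))\varepsilon^2$.

Next write $f_0(x)=-\int_x^{A_0}f_0'$ and split the integral in Fourier space at a small fixed wavenumber. Since $\mu_{\rm in}(\{0\})=0$, this gives $\sup|f_0|=o(A_0^{1/2})$. On the support of $f_0$ we have $|\Phi|\lesssim A_0^{-1}$ and $|\Phi''|\lesssim A_0^{-3}$, so the cross terms in the energy are $o(\varepsilon^2)$. Therefore

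$$E=M+(\mathcal E+o(1))\varepsilon^2,\qquad A(0)=A_0(1+o(1)).\tag{3.3}$$

Let $v=\dot A$. From (2.3) and (2.5),

$$Mv=-\langle u,W'(\phi)\rangle,\qquad M\dot v=(wW'(\phi))|_{x=0}+\int m(w^2-u^2).\tag{3.4}$$

In particular $v(0)=\varepsilon(v_0+o(1))$. The boundary term is zero for odd fields and $-W'(\phi(0))^2$ for even ones.

Fix $[a_-,a_+]$, with $a_->k_*/2$, containing $a([0,\tau_1])$ in its interior. Until §5.3 we work up to the earlier of $\tau_1T$ and the time at which $A/A_0$ leaves $[a_-,a_+]$. Put

$$r=\eta_t=u+vH',\qquad m_0=W''(H),\qquad U=V''(H),$$

with $H$ evaluated at $\xi$. Lemma 1 and (3.4) give

$$\begin{gathered}\|u\|+\|w\|+|v|\lesssim\varepsilon,\qquad|\dot v|\lesssim\varepsilon^2,\qquad|\langle r,H'\rangle|\lesssim\varepsilon^2\log A_0,\\ |m-m_0|\lesssim A_0^{-1},\qquad|V''(\phi)-U|\lesssim\varepsilon,\qquad|V'''(\phi)|\lesssim1/\ell .\end{gathered}\tag{3.5}$$

Since $|v|\lesssim\varepsilon$, these bounds persist for a time comparable to $T$ beyond both ends of the interval. We call a function of $t$ *negligible* if the time integral of its absolute value is $o(\varepsilon^2T)$.

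## 4 Radiation between Moving Kinks

### 4.1 Energy near the Kink

We first show that radiation spends little time near the kink. Let $\varrho=1/\ell$ for $\xi\le0$ and $\varrho=(1+\xi)^{-4}$ for $\xi>0$.

**Lemma 2.** *For every $\delta>0$ and every time interval $J$ of length $O(A_0)$,*

$$\int_J\int\varrho\,(r^2+w^2)\,dx\,dt\lesssim A_0^\delta\varepsilon^2 .$$

*Proof.* We use a Darboux factorisation and a virial multiplier, as in [16]. Let $D=\partial_\xi-m_0$. Consider first a fixed kink on the whole line, and the unitary flow

$$r_t=-D^*w,\qquad w_t=Dr,\qquad r\perp H'.\tag{4.1}$$

We have $DD^*=-\partial^2+U_+$, where

$$U_+=2H^2-2H^4+4H^6,\qquad U_+'>0,\qquad U_+\gtrsim\ell^{-2}.$$

The operator $D^*$ is an isometry from the space with norm $(\int q_\xi^2+U_+q^2)^{1/2}$ onto $\{H'\}^\perp$. We may therefore write $r=D^*q$ and $w=-q_t$. Then $q_{tt}+DD^*q=0$, and the energy of $q$ is $\frac12(\|r\|^2+\|w\|^2)$.

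Take $s=1+\delta<2$, $\varrho_0=\langle\xi\rangle^{-s}$ and $b=-B+\int_{-\infty}^\xi\varrho_0$, where $\langle\xi\rangle=(1+\xi^2)^{1/2}$. Then

$$-\frac d{dt}\int q_t\big(bq_\xi+\tfrac12b'q\big)=\int\varrho_0q_\xi^2-\frac14\int\varrho_0''q^2-\frac12\int bU_+'q^2 .$$

Expanding $\int\varrho_0(q_\xi-hq)^2\ge0$ with $h=(s+1)\xi/(2\langle\xi\rangle^2)$ bounds $\int\varrho_0q_\xi^2$ below by the integral of $q^2$ against a weight asymptotic to $\frac14(s+1)^2|\xi|^{-s-2}$. This exceeds $\frac14\varrho_0''\sim\frac14s(s+1)|\xi|^{-s-2}$ outside a compact set. On that compact set the last term dominates if $B$ is large. So the energy bounds $\iint(\varrho_0q_\xi^2+\langle\xi\rangle^{-s-2}q^2)$.

Let $\varrho_1>0$ be smooth, and equal to $\langle\xi\rangle^{-s}$ far to the left and $\langle\xi\rangle^{-s-2}$ far to the right. The identity

$$\frac d{dt}\int\varrho_1qq_t=\int\varrho_1(q_t^2-q_\xi^2-U_+q^2)+\frac12\int\varrho_1''q^2$$

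now controls $q_t$. Solutions of (4.1) therefore satisfy

$$\iint\varrho_1(r^2+w^2)\lesssim\|r(0)\|^2+\|w(0)\|^2 .\tag{4.2}$$

Return to the nonlinear problem, on a time interval of length $cA_0$. Cut $(r,w)$ off near $x=0$ on the scale $A_0$, and freeze the kink at its initial position. By (2.3) and (3.5), the cut-off pair solves the equations (4.1) with two source terms.

- The first is $O(\varepsilon/A_0)$ in $L^2$, hence $O(\varepsilon)$ in $L^1_tL^2_x$.
- The second comes from freezing, and is pointwise $O(\varepsilon cA_0)\varrho_1^{1/2}|(r,w)|$. Its $L^1_tL^2_x$ norm is $O(c^{3/2})\|\varrho_1^{1/2}(r,w)\|_{L^2_{t,x}}$.

The component along the frozen $H'$ is $O(\varepsilon A_0^{-1/2})$ by (3.5), and contributes $O(\varepsilon^2)$. Apply (4.2) and Duhamel's formula to the orthogonal part, and absorb the second source by taking $c$ small. Finally, $\varrho\lesssim A_0^\delta\varrho_1$, and $\varrho\lesssim1/A_0$ where the cut-off acts. ∎

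### 4.2 Repeated Reflections

We separate frequencies by filtering in time. Let $\mathcal G$ be the set of real Schwartz functions $g$ for which $\hat g(\omega)=\int g(s)e^{-i\omega s}ds$ has compact support in $0<|\omega|<2$. All moments of such a $g$ vanish. The class is closed under differentiation, integration and multiplication by $s$.

For $g\in\mathcal G$ let $y=g*\phi$, with convolution in $t$. The range $|s|>A_0^\delta$ contributes less than any power of $A_0^{-1}$, and we drop it. With $\Delta_s\phi=\phi(t-s)-\phi(t)$, the bounds (3.5) give

$$\|\Delta_s\phi\|_{H^1}\lesssim\varepsilon\langle s\rangle,\qquad\Delta_s\phi=\Delta_s\eta+svH'+O(\varepsilon^2s^2H').\tag{4.3}$$

Filtering (2.1) gives

$$y_{tt}-y_{xx}+V''(\phi)y=R,\qquad R=-\tfrac12V'''(\phi)\int g\,(\Delta_s\phi)^2ds+O_{L^2}(\varepsilon^3).\tag{4.4}$$

Thus $\|R\|\lesssim\varepsilon^2$, and $y$ and its time derivatives are $O(\varepsilon)$ in $H^2$. Also $y=\int g\,\Delta_s\eta\,ds+O(\varepsilon^2H')$, and $\Delta_s\eta$ is a time integral of $r$. So Lemma 2 also holds with $y^2$ or $\int|g|(\Delta_s\eta)^2ds$ in place of $r^2$.

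The trivial bound $|y|\lesssim\varepsilon$ is not enough for our purposes. The next lemma improves it on average over $n=A_0^{1/10}$ reflections.

**Lemma 3.** *For $g\in\mathcal G$ there are $\gamma,\lambda>0$ with the following property. Any time interval of length $nA_0$ splits into $O(n)$ intervals $J_i$ of length $O(A_0)$, on which*

$$|y|\le\sigma_ie^{-\lambda\xi_+}+y_\flat,\qquad\sum_i\sigma_i\lesssim\varepsilon n^{1-\gamma},\qquad\|y_\flat\|_{L^2_{t,x}}\lesssim\varepsilon(nA_0)^{-1/2}.$$

*Here $\xi_+=\max(\xi,0)$, the $\sigma_i$ are constants, and the last norm is over the whole interval.*

*Proof.* **The reflection phase.** Consider the equation $-\psi''+U\psi=\omega^2\psi$. By (2.2), the left tail of $H$ is holomorphic in $1/\xi$. So $U$ extends holomorphically to a half-plane $\operatorname{Re}\xi<-R_0$, with $U=O(|\xi|^{-2})$. For $\operatorname{Re}\omega>0$, iteration solves

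$$\alpha(\xi,\omega)=1-\int_0^\infty\frac{1-e^{-2\omega s}}{2\omega}\,(U\alpha)(\xi+is,\omega)\,ds ,$$

and $e^{i\omega\xi}\alpha$ is a solution of the differential equation. The function $\alpha$ is holomorphic in both variables. For real $\xi<-R_0-1$, $\alpha-1$ and its derivatives are $O(1/|\xi|)$, locally uniformly in $\omega$.

On the right $U=4+O(e^{-2\xi})$, so there is a Jost solution asymptotic to $e^{-\sqrt{4-\omega^2}\,\xi}$. For $0<\omega<2$, let $\psi$ be its real multiple such that

$$\psi=2\operatorname{Re}\big(e^{i(\omega\xi+\theta(\omega))}\alpha\big)\quad\text{on the left}.\tag{4.5}$$

The phase $\theta$ is real-analytic on $(0,2)$.

We claim that $\theta$ is not affine. If it were, (4.5) would continue analytically to $\operatorname{Re}\omega>0$, remaining real and nonzero for real $\omega$. Its Wronskian with the Jost solution vanishes on $(0,2)$. By continuation through the upper half-plane it would also vanish for $\omega>2$. But there the Jost solution is a travelling wave, which is not a multiple of a real solution.

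Hence the zeros of $\theta''$ have finite order. For $\beta_1\in C_c^\infty(0,2)$, van der Corput's lemma [17, Ch. VIII] gives $\gamma_0\in(0,\frac12)$ such that

$$\sup_t\Big|\int\beta_1^2\,e^{i(\omega t+2j\theta)}d\omega\Big|\lesssim\langle j\rangle^{-2\gamma_0},\qquad j\in\mathbb Z .\tag{4.6}$$

**Freezing the cavity.** Let $\chi(t)$ be a cut-off on the scale $nA_0$, equal to 1 on the given interval. On its support $A$ differs from a constant $A_*$ by $O(\varepsilon nA_0)=o(1)$. In the rest of this proof we take $\xi=x-A_*$. The function $z=\chi y$ satisfies

$$z_{tt}-z_{\xi\xi}+U(\xi)z=F_1+F_2,\qquad F_2=\chi\,\big(U(\xi)-U(x-A(t))\big)\,y .$$

By (3.5), (4.4) and Lemma 2 with $\delta$ small,

$$\|F_1\|_{L^2_{t,x}}\lesssim\varepsilon(nA_0)^{-1/2},\qquad\|\langle\xi\rangle e^{\xi_+}F_2\|_{L^2_{t,x}}\lesssim\varepsilon nA_0\cdot\varepsilon n^{1/2}A_0^\delta\lesssim\varepsilon n^{-1/2}.$$

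Choose $\beta\in C_c^\infty(0,2)$ equal to 1 near the positive part of $\operatorname{supp}\hat g$. Take the Fourier transform in $t$. Up to an error smaller than any power of $A_0^{-1}$ in $L^2_{t,x}$, which we put into $y_\flat$, the function $z$ is twice the real part of the inverse transform of $\beta\hat z$.

Let $\psi^\sharp$ be a second solution, with bounded data at $\xi=0$ and $\psi\partial_\xi\psi^\sharp-\psi^\sharp\partial_\xi\psi=1$. Since $\hat z$ is square integrable at $+\infty$,

$$\beta\hat z=c(\omega)\psi+z_p,\qquad z_p=\beta\psi\int_0^\xi\psi^\sharp\hat F+\beta\psi^\sharp\int_\xi^\infty\psi\hat F,\qquad F=F_1+F_2 .$$

Both solutions and their derivatives are bounded on the left. On the right the kernel of this formula is $O(e^{-\sqrt{4-\omega^2}|\xi-\xi'|})$. We obtain the following bounds, for a small $\lambda>0$.

- For $-A_*\le\xi\le0$, both $z_p$ and $\partial_\xi z_p$ are $O(\varepsilon n^{-1/2})$ in $L^2_\omega$.
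- For $\xi>0$, the part of $z_p$ due to $F_2$ is $O(\varepsilon n^{-1/2}e^{-\lambda\xi})$ in $L^2_\omega$.
- The part due to $F_1$ is $O(\varepsilon(nA_0)^{-1/2})$ in $L^2(\xi>0;L^2_\omega)$. We put it into $y_\flat$.

The range of $\omega$ is bounded, so the first two bounds also hold in $L^\infty_t$ after inverting the transform. They contribute $O(\varepsilon n^{-1/2})$ to each $\sigma_i$.

It remains to treat $c\psi$. Since $\int_{-A_*}^0\psi^2\gtrsim A_0$ and $\|z\|_{L^2_{t,x}}\lesssim\varepsilon(nA_0)^{1/2}$, we have $\|c\|_{L^2}\lesssim\varepsilon n^{1/2}$. The Neumann or Dirichlet condition at $\xi=-A_*$, together with (4.5), gives

$$\|(e^{2i\omega A_*}\mp e^{2i\theta})\,c\|_{L^2}\lesssim\varepsilon n^{-1/2}.\tag{4.7}$$

**Spreading.** Let $Y(t)$ be the inverse transform of $c$. Let $J_i$ be consecutive intervals of length $2A_*$, and put $Y_i=\sup_{J_i}|Y|$. Take $\beta_1=1$ on $\operatorname{supp}\beta$, and let $S_j$ be the Fourier multiplier $\beta_1e^{2ij\theta}$. Iterating (4.7) gives

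$$|Y(t+2jA_*)|\le|S_jY(t)|+Cj\varepsilon n^{-1/2}.$$

Put $N=\lfloor n^{1/4}\rfloor$. For any $h\in L^2$ and any times $t_j$, duality and (4.6) give

$$\sum_{0\le j<N}|S_jh(t_j)|\lesssim\|h\|_{L^2}\Big(\sum_{0\le j,j'<N}\langle j-j'\rangle^{-2\gamma_0}\Big)^{1/2}\lesssim N^{1-\gamma_0}\|h\|_{L^2}.$$

For $j<N$ the kernel of $S_j$ decays rapidly beyond $|t|=A_*$. We may thus take $h$ to be $Y$ restricted to $J_{i-1}\cup J_i\cup J_{i+1}$, and obtain

$$\sum_{0\le j<N}Y_{i+j}\lesssim N^{1-\gamma_0}\|Y\|_{L^2(J_{i-1}\cup J_i\cup J_{i+1})}+N^2\varepsilon n^{-1/2}.$$

Sum over $O(n)$ values of $i$, apply Cauchy–Schwarz and divide by $N$. The result is

$$\sum_iY_i\lesssim\varepsilon n\,(N^{-\gamma_0}+n^{-1/4}).$$

By (4.5) and the decay of $\psi$, the multiplier $\beta_1\psi(\xi,\cdot)$ has a kernel of $L^1$ norm $O(e^{-\lambda\xi_+})$, decaying rapidly away from the times $\pm\min(\xi,0)$. On $J_i$, the inverse transform of $c\psi$ is therefore $O(e^{-\lambda\xi_+})(Y_{i-1}+Y_i+Y_{i+1}+\varepsilon n^{-1/2})$. This proves the lemma. ∎

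Lemma 3 and $|y|\lesssim\varepsilon$ show that $\int\ell^{-2}y^2$ is negligible. The same holds for $y_t=g'*\phi$. Interpolating with the $H^2$ bound, we conclude that

$$\int\ell^{-2}(y^2+y_t^2)+\int_{x>A}y_x^2\quad\text{is negligible.}\tag{4.8}$$

### 4.3 Work Done by the Radiation

Let $g\in\mathcal G$ be even, and put

$$\tilde y=(sg)*\phi,\qquad E_g=\frac12\int\big(y_t^2+y_x^2+V''(\phi)y^2\big).$$

By (4.4), $\dot E_g=\langle R,y_t\rangle+\frac12\int V'''(\phi)uy^2$. Using (4.3), the vanishing moments of $g$, and $V'''(\phi)H'=U'+O(\varepsilon)$, we find

$$R=-vU'\tilde y-\tfrac12V'''(\phi)\int g(\Delta_s\eta)^2ds+O_{L^2}(\varepsilon^3).$$

Since $u=r-vH'$, this gives

$$\dot E_g=-v\int U'\big(\tfrac12y^2+\tilde yy_t\big)+\mathcal C+O(\varepsilon^4),\tag{4.9}$$

where

$$|\mathcal C|\lesssim\int\frac Z\ell\,(|y|+|y_t|),\qquad Z=|r||y|+\int|g|(\Delta_s\eta)^2ds .$$

The term $\mathcal C$ is the nonlinear exchange of energy between frequencies. We have $\|Z\|\lesssim\varepsilon^2$, and Lemma 2 gives $\int_{J_i}\int\varrho Z\lesssim A_0^\delta\varepsilon^2$. By Lemma 3, an interval of length $nA_0$ contributes $O(\varepsilon^3n^{1-\gamma}A_0^\delta+\varepsilon^3)$ to $\int|\mathcal C|\,dt$. There are $O(1/(\varepsilon n))$ such intervals. Taking $\delta$ small, we obtain

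$$\int|\mathcal C|\,dt=o(\varepsilon^2).$$

The last term of (4.9) also integrates to $o(\varepsilon^2)$, since $\varepsilon^2T\to0$.

To evaluate the first term, let $y$ and $z$ be any two filtered fields and take $b=\min(x/A,1)$. Then (4.4) gives

$$\frac d{dt}\int b(y_tz_x+y_xz_t)=\int(bU)_x\,yz-\int b_x(y_tz_t+y_xz_x)+O(\varepsilon^3),$$

$$\frac d{dt}\langle y,z_t\rangle=\langle y_t,z_t\rangle-\langle y_x,z_x\rangle-\int Uyz+O(\varepsilon^3).\tag{4.10}$$

We have $(bU)_x=U'+O(A_0^{-1}\ell^{-2})$. Combining these identities with (4.8),

$$\int U'yz=\frac2A\langle y_t,z_t\rangle+\dot B+\frac{\text{negligible}}{A_0},\qquad B=O(\varepsilon^2).$$

Insert this in (4.9) and integrate $v\dot B$ by parts, using $|\dot v|\lesssim\varepsilon^2$. Uniformly in $t$,

$$E_g(t)-E_g(0)=-\int_0^t\frac vA\Big(\|y_t\|^2+2\langle\tilde y_t,y_{tt}\rangle\Big)dt'+o(\varepsilon^2).\tag{4.11}$$

We also need the initial value. Fix $\nu'\in(\nu,1)$. For $|t|\le A_0^{1/2}$ and $x\le\nu'A_0$, both $V'(\phi)$ and $\Phi''$ are $O(A_0^{-3})$. On a slightly smaller region, the local energy inequality shows that $\phi-\Phi$ is within $o(\varepsilon)$, in energy norm, of the free wave with data $\varepsilon(f_0,f_1)$. On a free wave the filter acts as the multiplier $\hat g(|k|)$. Moreover

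$$\int(y_x^2+Uy^2)=\|y_x-m_0y\|^2+O(\varepsilon^2/A_0),$$

so the remaining region contributes at least $-o(\varepsilon^2)$. Hence

$$E_g(0)\ge\varepsilon^2\Big(\int\hat g^2\,d\mu_{\rm in}-o(1)\Big).\tag{4.12}$$

## 5 Forces from a Virial Identity

### 5.1 The Identity

The massless equation $\phi_{tt}-\phi_{xx}+2\phi^3=0$ has a scaling symmetry with generator $x\phi_x+\phi$ at $t=0$. We adapt this multiplier to the kink by setting

$$G=-\langle u,\ b\phi_x+\zeta(\phi)\rangle,\qquad b=\frac1{H(-A)}-\frac1{H(\xi)},\qquad\zeta=\phi-\phi^3 .$$

Since $W'=\phi\zeta$, we have

$$b\phi_x+\zeta=\frac{W'(\phi)}{H(-A)}+bw-\frac{\zeta\eta}H .$$

The last two terms are $O(\varepsilon A_0)$ in $L^2$, and $1/H(-A)=A+O(1)$. So (3.4) gives

$$G=MAv+O(\varepsilon).\tag{5.1}$$

Momentum conservation reads $(u\phi_x)_t=p_x$, with pressure

$$p=\tfrac12u^2+\tfrac12\phi_x^2-V=\tfrac12(u^2+w^2)+wW' .$$

We also have

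$$b|_{x=0}=0,\qquad b_x=1-H^2,\qquad b_t=v\,(H^2-H(-A)^2),\qquad\zeta'W'-\zeta W''=-(1-\phi^2)W' .$$

Using (2.3), we obtain the exact identity

$$\dot G=\int\Big[\tfrac12(1-H^2)(u^2+w^2)+(1-3\phi^2)(w^2-u^2)+(\phi^2-H^2)wW'-b_tu\phi_x\Big]+(w\zeta)|_{x=0}.$$

For either parity the boundary term is $-3W(\phi(0))+o(\varepsilon^2)$. In particular $|\dot G|\lesssim\varepsilon^2$. By (2.4), the boundary term and the terms with constant coefficients add up to

$$3(E-M)-2\|u\|^2+o(\varepsilon^2),\qquad\text{where }\|u\|^2=Mv^2+\|r\|^2+o(\varepsilon^2).$$

In the other terms we substitute $u=r-vH'$ and use $\phi^2=H^2+O(\varepsilon)$. They equal

$$\Big(\frac52+1\Big)v^2\int H^2H'^2+O\Big(\int\frac{r^2+w^2}{\ell^2}\Big)+O\Big(\varepsilon\int H'(|r|+|w|)\Big)+o(\varepsilon^2).$$

Here $\int H^2H'^2=\frac15-\frac17+o(1)$, so the first term is $\frac32Mv^2+o(\varepsilon^2)$. By Lemma 2, the errors are negligible apart from the contribution of $x>A$ to the first of them. Thus

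$$\dot G=3(E-M)-\tfrac12Mv^2-2\|r\|^2+O\Big(\int_{x>A}(r^2+w^2)\Big)+\text{negligible}.\tag{5.2}$$

### 5.2 The Equation of Motion

By (5.1) and $|\dot G|\lesssim\varepsilon^2$, every sequence $A_0\to\infty$ has a subsequence along which $A/A_0$ and $v/\varepsilon$ converge uniformly in $\tau$. We may assume that the lengths of the $\tau$-intervals converge too. In this subsection $a\in C^{1,1}$ and $\dot a$ denote the limits, and we must show that $a$ solves (2.7).

Passing to a further subsequence, let $\mathcal K,\mathcal P,\mathcal O_r,\mathcal O_w$ be the weak-$*$ limits in $L^\infty(d\tau)$ of

$$\varepsilon^{-2}\|r\|^2,\qquad\varepsilon^{-2}(P-M),\qquad\varepsilon^{-2}\int_{x>A}r^2,\qquad\varepsilon^{-2}\int_{x>A}w^2 .$$

Equations (3.3) and (5.2) become

$$\mathcal E=\tfrac12M\dot a^2+\tfrac12\mathcal K+\mathcal P,\qquad Ma\ddot a=3\big(\mathcal E-\tfrac12M\dot a^2\big)-2\mathcal K+O(\mathcal O_r+\mathcal O_w).\tag{5.3}$$

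**The Doppler shift.** We take the time-frequency Wigner measure of $u/\varepsilon$ [18]. Along a subsequence there are positive measures $\mu_\tau$ on $(0,2)$, of bounded mass, such that

$$\varepsilon^{-2}\langle g*u,\ h*u\rangle\rightharpoonup\int\operatorname{Re}\big(\hat g\,\overline{\hat h}\big)\,d\mu_\tau\qquad(g,h\in\mathcal G).$$

The same holds when $h$ is the identity filter. Positivity follows from Plancherel's theorem, because a smooth cut-off in $\tau$ commutes with the filters up to $O(1/T)$.

Let $g$ be even and $f=\hat g^2$. By (4.10), $\varepsilon^{-2}E_g\rightharpoonup\int f\,d\mu_\tau$. The filters producing $\tilde y_t$ and $y_{tt}$ from $u$ have symbols $i\hat g'$ and $i\omega\hat g$. So (4.11) gives

$$\frac d{d\tau}\int f\,d\mu_\tau=-\frac{\dot a}a\int(f+\omega f')\,d\mu_\tau .\tag{5.4}$$

Every $f\in C_c^\infty(0,2)$ is a difference of two such squares, so (5.4) holds for all these $f$, with $\mu_\tau$ weakly continuous in $\tau$. By (4.12), $\int\hat g^2d\mu_0\ge\int\hat g^2d\mu_{\rm in}$.

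Equation (5.4) is a linear transport equation. It implies that $a\int f(a\omega)\,d\mu_\tau$ is constant whenever $f\in C_c^\infty(0,2a_-)$. Since $k_*<2a_-$, we may let $f=\hat g^2\le1$ increase to 1 on $(0,k_*]$. This gives

$$\mu_\tau\big((0,2)\big)\ge e/a .\tag{5.5}$$

**Splitting the energy.** Let $0\le\hat g\le1$ and $j=\int(2\hat g-\hat g^2)\,d\mu_\tau$. By (4.8), $\langle vH',y_t\rangle$ is negligible, so $\varepsilon^{-2}\|r-y_t\|^2\rightharpoonup\mathcal K-j$. Since $y_t$ is negligible in $x>A$, it follows that

$$\mathcal K-j\ge\mathcal O_r .$$

For the potential energy, Taylor expansion and (2.1) give

$$P(\phi-y)=P(\phi)+\langle u_t,y\rangle+\frac12\int\big(y_x^2+V''(\phi)y^2\big)+O(\varepsilon^3).$$

Integrating by parts in time and using (4.10), we find $\varepsilon^{-2}(P(\phi-y)-M)\rightharpoonup\mathcal P-j/2$.

The field $\phi-y$ has position $A+O(\varepsilon)$, and by (2.4) it satisfies the hypotheses of Lemma 1. Its Bogomolny remainder is $w-y_x+O(|y|)$. So (3.1), (4.8) and Lemma 2 give

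$$\mathcal P-\frac j2\ge\frac\kappa{3a^3}+\frac12\mathcal O_w .$$

Now let $\hat g$ increase to 1 on $(0,2)$. By (5.5),

$$\mathcal K\ge\frac ea+\mathcal O_r,\qquad\mathcal P\ge\frac\kappa{3a^3}+\frac e{2a}+\frac12\mathcal O_w .\tag{5.6}$$

**Closing the argument.** Define the energy not yet accounted for,

$$\rho=\mathcal E-\frac12M\dot a^2-\frac\kappa{3a^3}-\frac ea .$$

It satisfies $\rho(0)=0$. The first identity in (5.3) and the bounds (5.6) give

$$0\le\mathcal K-e/a\le2\rho,\qquad\mathcal O_r+\mathcal O_w\le2\rho .$$

The second identity in (5.3) therefore reads

$$M\ddot a=\frac\kappa{a^4}+\frac e{a^2}+O(\rho).$$

Differentiating the definition of $\rho$, we get $\dot\rho=O(\rho)$. By Gronwall's inequality $\rho\equiv0$, and so $a$ solves (2.7).

The solution of (2.7) stays in the interior of $[a_-,a_+]$, so for large $A_0$ there is no exit before $\tau_1$. The limit is also independent of the subsequence. This proves part (i). ∎

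### 5.3 Late Times

Assume the hypotheses of part (ii), and put $v_\infty=\sqrt{2\mathcal E/M}$. Choose $\tau_1$ large, so that $a(\tau_1)$ is large and $\dot a$ is close to $v_\infty$ from then on. We now use only (3.1), which needs no upper bound on $A$.

Let $\chi\ge0$ be smooth and supported in $[0,\frac12)$, with $\int\chi^4=1$. Set

$$b=\int_0^{x/A}\chi^4,\qquad\Pi=-\big\langle u,\ b\phi_x+\tfrac38b_x\phi\big\rangle .$$

Integrating $W'^2=\partial_xW(\phi)-wW'$ gives $\|W'(\phi)\|^2=M+o(1)$ and $\|W'(\phi)\|_{L^2(0,A/2)}\lesssim\varepsilon$. Hence $\Pi=Mv+o(\varepsilon)$. The field equation gives

$$\dot\Pi=\int b_x\Big(\tfrac18u^2+\tfrac78\phi_x^2+\tfrac38\phi V'-V\Big)+\int\Big(\tfrac38b_{xx}\phi\phi_x-b_tu\phi_x-\tfrac38b_{xt}u\phi\Big).$$

On the support of $b_x$ we have $\frac38\phi V'-V=(\frac14+o(1))\phi^4$. Also

$$|b_t|\lesssim\varepsilon b_x,\qquad|b_{xx}|+|b_{xt}|\lesssim\chi^3/A^2 .$$

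Young's inequality therefore gives $\dot\Pi\ge-C/A^4$, with $C$ independent of $\tau_1$.

As long as $v\ge\varepsilon v_\infty/2$ after the time $\tau_1T$, we have $\int A^{-4}dt\lesssim\varepsilon/a(\tau_1)^3$. Thus

$$v/\varepsilon\ge\dot a(\tau_1)-C'a(\tau_1)^{-3}-o(1).$$

For large $\tau_1$ this improves the assumed bound, so it holds for all later times. In the other direction, (3.4) and (3.1) give

$$\tfrac12Mv^2\le(1+o(1))\tfrac12\|u\|^2\le\varepsilon^2\big(\mathcal E+C''a(\tau_1)^{-3}+o(1)\big).$$

Letting $A_0\to\infty$ and then $\tau_1\to\infty$ proves the uniform convergence of the velocity. The statement about $A$ follows by integration, since $a\gtrsim1+\tau$. ∎

### 5.4 Kinks and Antikinks

Here $\kappa<0$, and the two forces compete. A pair released from rest behaves as follows.

- If $e<|\kappa|$, the kinks move together.
- If $e=|\kappa|$, they remain in unstable balance on every bounded interval of $\tau$.
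- If $e>|\kappa|$, they separate for all time, with limiting speed $\varepsilon(\sqrt{15e+5\kappa}+o(1))$.

Counting both half-lines, the critical radiation energy is

$$2E_0=\frac{K^4}{4A_0^3}=\frac{2.95426\ldots}{A_0^3}.$$

This is three times the binding energy of the pair. A wave train filling the cavity reaches it at an amplitude of order $A_0^{-2}$, which is smaller than the kink tails at the midpoint by a factor of order $A_0$.

### 5.5 Kinks and Mirror Kinks

Here both forces are repulsive. An incoming pair turns at the unique root $a_{\min}$ of

$$\frac\kappa{3a^3}+\frac ea=\mathcal E .$$

Provided $k_*<2a_{\min}$, the theorem describes the approach, the reflection and all later motion. For $e=0$ this is the closest-approach formula of [3].

## 6 Conclusions and Outlook

We have derived the force between long-range $\phi^8$ kinks from the time-dependent field equation, including the pressure of trapped radiation. The results are collected below.

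| Pair | Force on each kink | Released from rest |
|---|---|---|
| Kink–antikink | $-1.47713/A^4+E_0A_0/A^2$ | escapes if $E_0A_0^3>1.47713$, approaches if smaller |
| Kink–mirror kink | $5.90852/A^4+E_0A_0/A^2$ | always escapes |

The radiation enters only through its total energy. For the data considered here, the law of [3, 4] is correct at leading order exactly when that energy is $o(A_0^{-3})$.

The theorem concerns symmetric pairs and gives no rate of convergence. It also excludes both ends of the spectrum. When compression raises a frequency above 2, that part of the radiation should leak out, so we expect the force to depend on the smallest separation reached so far. At the other end are the lowest cavity modes, with frequencies of order $1/A_0$, one of which is excited in the simulations of [14]. At energies of order $A_0^{-3}$ these modes are strongly nonlinear, and their mean pressure remains to be determined.
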